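\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks,pdftitle={Deciding projectivity of proper varieties}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
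\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\title[Deciding projectivity]{Deciding projectivity of proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an algorithm that decides whether a smooth proper variety over
$\Qbar$, of any dimension, is projective. It applies also to algebraic
spaces and to rational singularities. For arbitrary singularities, it
decides whether given line bundles have an ample combination. The
algorithm terminates because nonprojectivity always has a finite
witness: a linear relation among at most $\rho+1$ curve classes, each
taken from an explicit semialgebraic cone. Two facts produce the
witness. In every characteristic, each extremal ray of the closed cone
of curves is a limit of complete intersections on one fixed subvariety.
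In characteristic zero, the ample cone used to form these intersections
can be enlarged to a chamber defined by the hard Lefschetz property,
and this chamber can be computed from a cohomology ring. It follows as
well that pseudoeffectivity of one-cycles on a smooth projective variety
is decidable, and that pseudoeffective thresholds of curve classes are
algebraic numbers.
\end{abstract}
\maketitle

\section{Introduction}

If a proper variety is projective, a search through all morphisms to
projective spaces will eventually confirm it. If it is not, the
criteria of Nakai--Moishezon and Kleiman rule out each line bundle
separately, possibly for a different reason each time. Is there always
one finite reason that rules out all of them? Can projectivity be
decided from the equations of the variety?

These questions come before any algorithmic form of the natural Chow
lemma. \citet[Theorem~1.1]{BakA} assigns to a smooth proper variety of
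dimension at most four a canonical sequence of smooth blowups, which
ends at a projective variety and is empty exactly when the input is
projective. \citet{BakB} removes the bound on the dimension. Both
papers note that their rules are not effective. A computable rule with
these properties would in particular decide projectivity. We answer
the two questions affirmatively for smooth varieties in characteristic
zero, by proving a structure theorem for the whole closed cone of
curves.

\subsection{Conventions and the main results}
Unless stated otherwise, $k$ is an algebraically closed subfield of
$\CC$. A \emph{proper space} is a proper algebraic space over $k$,
possibly reducible or nonreduced. Proper schemes are included, and so
are Moishezon manifolds when $k=\CC$. Varieties, subvarieties and
curves are integral. A proper space has \emph{$1$-rational
singularities} if it is normal and $R^1\mu_*\cO=0$ for a resolution
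$\mu$. This holds for smooth spaces and for rational singularities.

We write $N^1(X)$ and $N_1(X)$ for the dual real vector spaces of line
bundles and one-cycles modulo numerical equivalence, and $\rho(X)$ for
their finite dimension. The closed cone generated by curves is
$\NE(X)\subset N_1(X)$; its elements are \emph{pseudoeffective}. Line
bundles are written additively. The inputs of our algorithms are finite
lists of polynomials, described in Section~\ref{sec:algorithm}.

\begin{theorem}\label{thm:main}
Each of the following problems over $\Qbar$ is decidable by an
algorithm.
\begin{enumerate}
\item Given a proper space $X$ with $1$-rational singularities, for
example a smooth proper variety, decide whether $X$ is projective.
\item Given any proper space $X$ and line bundles $L_1,\ldots,L_m$ on
it, decide whether some integer combination of the $L_j$ is ample.
\item Given a projective variety $X$ with $1$-rational singularities
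and a one-cycle $\gamma$ with rational coefficients, decide whether
$\gamma$ is pseudoeffective.
\end{enumerate}
\end{theorem}

The theorem is unconditional. In particular, we do not need to compute
the N\'eron--Severi group of any variety.

To describe the witnesses, let $Z$ be a smooth projective variety of
dimension $d\ge1$, and write $H^i(Z)$ for the cohomology of $Z(\CC)$.
Numerical and homological equivalence agree for divisors and for
one-cycles on $Z$ with real coefficients. We therefore regard $N^1(Z)$
as a subspace of $H^2(Z,\RR)$, and $N_1(Z)$ as a subspace of
$H_2(Z,\RR)=H^{2d-2}(Z,\RR)$. Using bases of rational cohomology, put
\begin{equation}\label{eq:delta}
 \Delta_Z(M)=\prod_{j=1}^d
 \det\bigl(M^j:H^{d-j}(Z)\longrightarrow H^{d+j}(Z)\bigr)^{j}.
\end{equation}
This is a homogeneous polynomial with rational coefficients. By the
hard Lefschetz theorem, it has no zero on the ample cone.

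\begin{definition}\label{def:chamber}
The \emph{Lefschetz chamber} $\Lambda(Z)$ is the connected component of
$\{\Delta_Z\ne0\}\subset N^1(Z)$ that contains the ample cone. We let
$P(Z)\subset N_1(Z)$ be the closed convex cone generated by the classes
$A^{d-1}$ with $A\in\Lambda(Z)$. A \emph{test} of a proper space $X$ is
a morphism $f:Z\to X$, from a smooth projective variety of positive
dimension, that is generically finite onto its image.
\end{definition}

For a curve, $P(Z)$ is the ray through $[Z]$. For a surface, it is the
closure of the positive cone. In every dimension it is a semialgebraic
subcone of $\NE(Z)$, although $\Lambda(Z)$ may be much larger than the
ample cone.

\begin{theorem}\label{thm:obstruction}
Let $L_1,\ldots,L_m$ be line bundles on a proper space $X$. The
following are equivalent.
\begin{enumerate}
\item[(a)] No integer combination of $L_1,\ldots,L_m$ is ample.
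\item[(b)] There are tests $f_i:Z_i\to X$ and nonzero classes
$\alpha_i\in P(Z_i)$, for $i=1,\ldots,s$ with $1\le s\le m+1$, such that
\[
 L_j\cdot\sum_{i=1}^s f_{i*}\alpha_i=0\qquad(j=1,\ldots,m).
\]
\item[(c)] There are at most $m+1$ tests $f_i:Z_i\to X$, with ample
classes $h_i$ on $Z_i$, such that no real combination $M$ of the $L_j$
satisfies, for every $i$,
\[
 (f_i^*M)^{\dim Z_i}>0
 \quad\text{and}\quad
 \Delta_{Z_i}(f_i^*M+th_i)\ne0\ \text{ for all }t>0.
\]
\end{enumerate}
In particular, $X$ is nonprojective if and only if there is a relation
$\sum_{i=1}^s f_{i*}\alpha_i=0$ in $N_1(X)$, with nonzero
$\alpha_i\in P(Z_i)$ and $1\le s\le\rho(X)+1$.
\end{theorem}

Compactness alone does not give this finiteness. If ever longer lists
of strict inequalities can be satisfied, a limit of normalized
solutions is only nef. The additional input is the following
description of the cone of curves.

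\begin{theorem}\label{thm:cone}
Let $Y$ be a projective scheme over an algebraically closed field.
\begin{enumerate}
\item In any characteristic, each extremal ray of $\NE(Y)$ is spanned
by a class
\[
 \lim_{\nu\to\infty}t_\nu\,A_\nu^{d-1}\cdot Z,
\]
where $Z\subset Y$ is a subvariety of dimension $d\ge1$ that does not
depend on $\nu$, the $A_\nu$ are ample rational classes on $Y$, and
$t_\nu>0$.
\item Over $k$, one has
\[
 \NE(Y)=\sum_{f:Z\to Y\ \mathrm{test}}f_*P(Z),
\]
where the right side consists of finite sums and no closure is taken.
Thus $\NE(Y)$ is a countable union of semialgebraic cones defined
over $\QQ$.
\item Over $k$, if $\beta,\gamma\in N_1(Y)$ are rational classes, the
finite endpoints of the interval
$\{t\in\RR:\beta-t\gamma\in\NE(Y)\}$ are algebraic numbers.
\end{enumerate}
\end{theorem}

\subsection{Background and known results}
In Hironaka's threefolds, an effective one-cycle is homologous to zero,
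and this can be checked by a finite computation. The general criteria
known so far involve infinitely many conditions. \citet{Kleiman} shows
that a smooth proper variety is projective if every finite set of
points has an affine neighborhood, and \citet{Benoist} extends this to
normal varieties. To apply the criterion negatively, one must exclude
all affine neighborhoods of some finite set. \citet{Peternell} finds,
on every nonprojective smooth Moishezon threefold, an effective curve
whose sum with a limit of effective cycles is homologous to zero.
\citet{VillalobosPaz} finds, on a nonprojective Moishezon manifold of
any dimension, a rational curve $C$ with $-[C]$ pseudoeffective. In
these two results the pseudoeffective class is an unspecified limit.
Theorem~\ref{thm:obstruction} places it in a cone that can be written
down, and makes no assumption on the singularities.

On the algorithmic side, \citet[Proposition~10.4]{Yasuda} decides
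ampleness of a single line bundle on a smooth projective variety. He
also approximates the nef cone when the Picard number is computable.
Approximation does not determine whether a linear subspace meets the
interior of that cone, as Theorem~\ref{thm:main}(2) requires. The
algorithm of \citet{PTvL} for the Picard number assumes the Tate
conjecture. We follow these papers in running two complementary
searches in parallel.

For surfaces, Theorem~\ref{thm:cone}(2) is the classical statement that
$\NE$ is the sum of the closed positive cone and the rays of curves.
In higher dimension, \citet{CampanaPeternell} prove that the boundary
of the nef cone lies in countably many hypersurfaces
$\{L^{\dim Z}\cdot Z=0\}$. This gives algebraicity of nef thresholds,
of which Theorem~\ref{thm:cone}(3) is the counterpart for curves.
\citet{DemaillyPaun} describe the dual of the K\"ahler cone as the
closure of the cone generated by powers of K\"ahler classes on
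subvarieties. \citet{LehmannXiao} decompose each class in the interior
of $\NE$ as a power of a nef and big divisor plus a remainder. What we
need, and what Theorem~\ref{thm:cone}(1) supplies, is control of the
boundary by a subvariety that stays fixed in the limit. The step that
moves an extremal class into a divisor on which it is negative is
standard; compare \citet[\S4]{FulgerLehmann}.

The Hodge theory we use is not new. Convexity of the Lefschetz chamber
goes back to \citet[Proposition~1.2.2]{KashiwaraKawai}; see
\citet[\S3]{LiZheng} for a recent account. We include a short proof by
logarithmic concavity of $\Delta_Z$, a property that also appears in
\citep[Lemma~2.4]{Nilpotent}. The mixed hard Lefschetz theorem on the
chamber is due to \citet{Cattani}, and rests on the descent lemma of
\citet{CKS}.

The proof runs as follows. In Section~\ref{sec:extremal} we choose an
ample class that is small on a given extremal ray and large away from
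it. Siu's inequality then forces its complete intersection on a minimal
subvariety to lie near the ray. Section~\ref{sec:chambers} shows that
complete intersections formed in the whole Lefschetz chamber keep the
positivity we need. Section~\ref{sec:obstructions} passes to
nonprojective spaces by Chow's lemma and Noetherian induction. In
Section~\ref{sec:algorithm} the resulting witnesses are found by
triangulation and quantifier elimination.

\section{Extremal rays and limits of complete intersections}
\label{sec:extremal}

In this section $Y$ is a projective scheme of positive dimension over
an algebraically closed field of any characteristic. Fix an ample line
bundle $H$ and put
\[
 \Sigma=\{\beta\in\NE(Y):H\cdot\beta=1\}.
\]
By Kleiman's criterion, $\Sigma$ is compact and convex, and a class in
$N^1(Y)$ is ample exactly when it is positive on $\Sigma$.

\subsection{Separation and sections}
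The first lemma does not require the extreme point to be exposed by a
supporting hyperplane.

\begin{lemma}\label{lem:separation}
Let $\alpha$ be an extreme point of $\Sigma$, let $U$ be an open
neighborhood of $\alpha$ in $\Sigma$, and let $d>0$. There is an ample
rational class $A$ such that
\[
 A\cdot\alpha<1
 \qquad\text{and}\qquad
 A\cdot\beta>d\ \text{ for all }\beta\in\Sigma\setminus U.
\]
\end{lemma}
\begin{proof}
Consider the compact convex set
\[
 G=\conv\bigl((\Sigma\times\{0\})\cup
 ((\Sigma\setminus U)\times\{d\})\bigr)\subset N_1(Y)\times\RR.
\]
Since $\alpha$ is extreme and lies in $U$, the only point of $G$ above
$\alpha$ is $(\alpha,0)$. We can thus separate $(\alpha,\frac12)$
strictly from $G$: there are $D\in N^1(Y)$ and $c\in\RR$ with
\[
 D\cdot\beta+cs<D\cdot\alpha+c/2\qquad\text{for all }(\beta,s)\in G.
\]
The point $(\alpha,0)$ shows that $c>0$, so we may scale to $c=1$. Put
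$A=(D\cdot\alpha+\frac12)H-D$. Then $A\cdot\alpha=\frac12$, and
$A\cdot\beta>s$ for all $(\beta,s)\in G$. Hence $A$ is positive on
$\Sigma$ and exceeds $d$ on $\Sigma\setminus U$. These are strict
inequalities on compact sets, so they hold for a nearby rational class.
\end{proof}

The second lemma is Siu's inequality \citep[Theorem~2.2.15]{Lazarsfeld}.
We recall the proof, which is independent of the characteristic.

\begin{lemma}\label{lem:siu}
Let $Z\subset Y$ be a subvariety of dimension $d\ge1$, and let $A$ be
an ample $\QQ$-line bundle with $A^d\cdot Z>d\,H\cdot A^{d-1}\cdot Z$.
Then some positive multiple of $(A-H)|_Z$ has a nonzero section.
\end{lemma}
\begin{proof}
Scale $A$ and $H$ by the same integer so that both are very ample line
bundles, and choose a divisor $D\in|H|_Z|$. A general section of $H$ is
a nonzerodivisor on $D$, so $h^0(D,nA-jH)\le h^0(D,nA)$ for $j\ge0$.
Restricting to $D$ successively $n$ times gives
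\[
 h^0(Z,nA-nH)\ \ge\ h^0(Z,nA)-n\,h^0(D,nA).
\]
The right side is
$(A^d\cdot Z-d\,H\cdot A^{d-1}\cdot Z)\,n^d/d!+O(n^{d-1})$, which is
positive for large $n$.
\end{proof}

\subsection{A subvariety that stays fixed}
Let $Z\subset Y$ be a subvariety of dimension $d\ge1$. A \emph{limit
intersection on $Z$} is a nonzero class in $N_1(Y)$ of the form
$\lim t_\nu A_\nu^{d-1}\cdot Z$, with $t_\nu>0$ and $A_\nu$ ample
rational classes on $Y$.

\begin{proposition}\label{prop:extremal}
Every extreme point of $\Sigma$ is a limit intersection on some
subvariety. Consequently every nonzero class in $\NE(Y)$ is a sum of at
most $\rho(Y)$ limit intersections.
\end{proposition}
\begin{proof}
Let $\alpha$ be an extreme point. For a closed subset $B\subset Y$, let
$\Sigma_B\subset\Sigma$ be the closed convex hull of the classes
$[C]/(H\cdot C)$ of curves $C\subset B$. Then $\Sigma_Y=\Sigma$. By
Noetherianness, there is a closed subset $Z$ that is minimal subject to
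$\alpha\in\Sigma_Z$.

We use the following observation twice. Suppose that $K_1$ and $K_2$
are compact convex subsets of $\Sigma$, and that the normalized class
of each curve in $Z$ lies in one of them. The set $\conv(K_1\cup K_2)$
is compact, so it contains $\Sigma_Z$. As $\alpha$ is extreme, it
belongs to $K_1$ or to $K_2$.

If $Z=B_1\cup B_2$ with $B_1,B_2$ closed, the observation applies to
$\Sigma_{B_1}$ and $\Sigma_{B_2}$. Minimality therefore makes $Z$
irreducible. Give it the reduced structure. Its dimension $d$ is
positive because $\Sigma_Z$ is nonempty.

Let $U$ be any open neighborhood of $\alpha$ in $\Sigma$, and choose
$A$ by Lemma~\ref{lem:separation}. We claim that
\begin{equation}\label{eq:small-volume}
 A^d\cdot Z\le d\,H\cdot A^{d-1}\cdot Z.
\end{equation}
Otherwise Lemma~\ref{lem:siu} gives a nonzero section of a positive
multiple of $(A-H)|_Z$. Let $B\subsetneq Z$ be its zero set. A curve in
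$Z$ is either contained in $B$ or has nonnegative degree against $A-H$.
Apply the observation to
\[
 K_1=\Sigma_B,\qquad K_2=\{\beta\in\Sigma:(A-H)\cdot\beta\ge0\}.
\]
Minimality of $Z$ excludes $\alpha\in K_1$, and $A\cdot\alpha<1$
excludes $\alpha\in K_2$. This contradiction proves the claim.

The class $\beta=A^{d-1}\cdot Z/(H\cdot A^{d-1}\cdot Z)$ lies in
$\Sigma$, and \eqref{eq:small-volume} says that $A\cdot\beta\le d$. By
the choice of $A$, it follows that $\beta\in U$. The subvariety $Z$ was
chosen before $U$, so shrinking $U$ exhibits $\alpha$ as a limit
intersection on $Z$.

For the last assertion, $\Sigma$ is a compact convex set in an affine
space of dimension $\rho(Y)-1$. Each of its points is a convex
combination of at most $\rho(Y)$ extreme points.
\end{proof}

This proves Theorem~\ref{thm:cone}(1).

\section{Lefschetz chambers and their curve classes}\label{sec:chambers}

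Proposition~\ref{prop:extremal} still refers to the ample cone, for
which we have no finite description. We now replace it by the Lefschetz
chamber. Throughout the section, $Z$ is a smooth projective variety of
dimension $d\ge1$ over $k$, and $h$ is an ample class. We write
$\Lambda=\Lambda(Z)$ and $\Delta=\Delta_Z$.

\subsection{Convexity}
The chamber is an open cone, since $\Delta$ is homogeneous.

\begin{proposition}[Kashiwara--Kawai]\label{prop:convex}
The cone $\Lambda$ is convex. Consequently
\begin{align}
 \Lambda&=\{M\in N^1(Z):\Delta(M+th)\ne0\text{ for all }t\ge0\},
 \label{eq:chamber}\\
 \overline\Lambda&=\{M\in N^1(Z):\Delta(M+th)\ne0\text{ for all }t>0\}.
 \label{eq:closure}
\end{align}
\end{proposition}
\begin{proof}
We first show that $\psi=\log|\Delta|$ has negative semidefinite
Hessian on $\Lambda$. Put $V=H^*(Z,\CC)$ and $V_j=H^{d+j}(Z,\CC)$, and
let $\Theta$ act on $V_j$ by the scalar $j$. Divisor classes act on $V$
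by cup product. Formula \eqref{eq:delta} makes sense for every
endomorphism $M$ of $V$ of degree two. If $\Delta(M)\ne0$, there is a
unique endomorphism $F=F(M)$ of degree $-2$ with $[M,F]=\Theta$, and
$(M,\Theta,F)$ is an $\mathfrak{sl}_2$-triple. The map $M\mapsto F(M)$
is smooth and commutes with conjugation by graded automorphisms of $V$.

Fix $M\in\Lambda$ and $N\in N^1(Z)$. Since $[M,N]=0$ and
$[\Theta,N]=2N$, there is a homomorphism of $\mathfrak{sl}_2$-modules
from the span of $M,\Theta,F$ to $\End(V)$ that takes $M$ to $N$. With
$T=\frac12[N,F]$, it is given by
\begin{equation}\label{eq:module}
 M\longmapsto N,\qquad \Theta\longmapsto 2T,\qquad
 F\longmapsto-[T,F].
\end{equation}
The relation $[\Theta,M]=2M$ then gives $[T,M]=N$. So, to first order,
moving $M$ in the direction $N$ is the same as conjugating it by the
graded automorphisms $\exp(tT)$. It follows that $dF_M(N)=[T,F]$ and
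\[
 d\psi_M(N)=\sum_{j\ge1}j\bigl(\tr T|_{V_j}-\tr T|_{V_{-j}}\bigr)
 =\tr(\Theta T)=\tfrac12\tr([\Theta,N]F)=\tr(NF).
\]
Differentiating once more, we obtain
\begin{equation}\label{eq:hessian}
 \frac{d^2}{dt^2}\Big|_{t=0}\psi(M+tN)=\tr\bigl(N[T,F]\bigr).
\end{equation}

To determine the sign, define a sesquilinear form on $V$ by
\[
 S(x,y)=i^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_Z x\,\bar y
 \qquad(x\in H^{p,q}).
\]
It satisfies $S(Nx,y)=-S(x,Ny)$ for every $N\in N^1(Z)$. Let
$u\in H^{p,q}$ be a nonzero $M$-primitive class and put $\ell=d-p-q$.
The Hodge--Riemann relations state that $S(u,M^\ell u)>0$. They hold
for ample $M$. They therefore hold on the connected set $\Lambda$,
where the primitive subspaces vary continuously and these Hermitian
forms remain nondegenerate. The element $w=e^Me^{-F}e^M$ acts by
\[
 w\Bigl(\frac{M^ru}{r!}\Bigr)=(-1)^r\frac{M^{\ell-r}u}{(\ell-r)!},
 \qquad\text{and}\qquad -w^{-1}Mw=F.
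\]
For the form $g(x,y)=S(x,wy)$, the summands of the Hodge--Lefschetz
decomposition are orthogonal, and $g(M^ru,M^ru)$ is a positive multiple
of $S(u,M^\ell u)$ for $0\le r\le\ell$. Thus $g$ is a positive definite
Hermitian form. The adjoint of $N$ with respect to $g$ is
$N^*=-w^{-1}Nw$. The homomorphism \eqref{eq:module} commutes with
conjugation by $w$, so $N^*=-[T,F]$. Hence \eqref{eq:hessian} equals
$-\tr(NN^*)\le0$.

Now fix $M_0\in\Lambda$, and consider the set of $M\in\Lambda$ for which
the segment $[M_0,M]$ lies in $\Lambda$. It is open and nonempty. On
such a segment, concavity of $\psi$ gives
$|\Delta|\ge\min(|\Delta(M_0)|,|\Delta(M)|)$. This bound passes to
limits, so the set is also closed in $\Lambda$. It is therefore all of
$\Lambda$, which proves convexity.

The inclusions from left to right in \eqref{eq:chamber} and
\eqref{eq:closure} hold because $h$ lies in the open convex cone
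$\Lambda$. The reverse inclusions hold because $M+th$ is ample for
large $t$.
\end{proof}

\subsection{Mixed inequalities}
We use the mixed hard Lefschetz theorem in the following form
\citep[Theorem~4.2]{Cattani}. Suppose that a convex cone of real
$(1,1)$-classes contains a K\"ahler class, and that all its members
satisfy hard Lefschetz. Then, for any members $A_1,\ldots,A_j$ with
$j\le d$, multiplication by $A_1\cdots A_j$ is an isomorphism
$H^{d-j}(Z)\to H^{d+j}(Z)$. Proposition~\ref{prop:convex} allows us to
take this cone to be $\Lambda$.

Deform the $A_i$ to $h$ inside $\Lambda$. The case $j=d$ shows that
\begin{equation}\label{eq:positive}
 A_1\cdots A_d>0\qquad(A_1,\ldots,A_d\in\Lambda).
\end{equation}
If $d\ge2$, the case $j=d-2$ shows that the form
$(x,y)\mapsto xyA_1\cdots A_{d-2}$ on real $(1,1)$-classes stays
nondegenerate during the deformation. By the Hodge index theorem, it
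has exactly one positive eigenvalue.

The next inequality is of reverse Khovanskii--Teissier type. Its
derivation from the index theorem follows \citet{HuXiao}.

\begin{lemma}\label{lem:reverse}
For $A\in\Lambda$ and $M\in\overline\Lambda$,
\[
 (M^d)(h\cdot A^{d-1})\le2^{d-1}(h\cdot M^{d-1})(M\cdot A^{d-1}).
\]
\end{lemma}
\begin{proof}
For $d=1$ equality holds. Let $d\ge2$, and assume by continuity that
$M\in\Lambda$. For $0\le j\le d-1$, put
\[
 u_j=h\cdot M^jA^{d-1-j},\qquad v_j=M^{j+1}A^{d-1-j}.
\]
These numbers are positive by \eqref{eq:positive}. For $j\le d-2$,
consider the form $q(x,y)=xyM^jA^{d-2-j}$. Write $h=aM+h'$ and
$A=bM+A'$ with $h'$ and $A'$ orthogonal to $M$. Then $a,b>0$, and $q$ is
negative definite on the orthogonal complement of $M$. Since $q(h,h)$
and $q(A,A)$ are positive, the Cauchy--Schwarz inequality gives
$|q(h',A')|\le ab\,q(M,M)$. Hence
\[
 q(M,M)\,q(h,A)\le2\,q(M,h)\,q(M,A),
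\]
that is, $u_j/v_j\le2u_{j+1}/v_{j+1}$. Iterating gives
$u_0/v_0\le2^{d-1}u_{d-1}/v_{d-1}$, as required.
\end{proof}

\begin{proposition}\label{prop:positive}
The cone $P(Z)$ is contained in $\NE(Z)$. If $M\in\overline\Lambda$ and
$M^d>0$, then $M\cdot\alpha>0$ for every nonzero $\alpha\in P(Z)$. This
applies in particular when $M$ is nef and big.
\end{proposition}
\begin{proof}
By \eqref{eq:positive}, every ample class is nonnegative on $P(Z)$. The
inclusion follows by duality, and so $h\cdot\alpha>0$ for nonzero
$\alpha\in P(Z)$. The inequality of Lemma~\ref{lem:reverse} is linear
in $A^{d-1}$, so it extends to $P(Z)$:
\[
 0<(M^d)(h\cdot\alpha)\le2^{d-1}(h\cdot M^{d-1})(M\cdot\alpha).
\]
Since $h\cdot M^{d-1}\ge0$, we get $M\cdot\alpha>0$. Nef classes lie in
$\overline\Lambda$, being limits of ample classes.
\end{proof}

For a rational subspace $W\subset N^1(Z)$ containing an ample class, let
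$P(Z,W)$ be the closed convex cone generated by the $A^{d-1}$ with
$A\in\Lambda\cap W$. Thus $P(Z,W)\subset P(Z)$, with equality for
$W=N^1(Z)$.

\begin{lemma}\label{lem:semialgebraic}
The cone $P(Z,W)\subset H_2(Z,\RR)$ is semialgebraic and defined over
$\QQ$. A defining formula can be computed from the ring $H^*(Z,\QQ)$,
the fundamental class, and rational classes spanning $W$, of which the
first is ample.
\end{lemma}
\begin{proof}
Take $h$ to be the first spanning class. Then \eqref{eq:chamber} is a
first-order definition of $\Lambda\cap W$ with rational coefficients.
By Carath\'eodory's theorem, an element of the cone generated by the
$A^{d-1}$ is a nonnegative combination of $b_2(Z)$ of them. Membership
in this cone and in its closure are therefore first-order conditions.
Apply the Tarski--Seidenberg theorem.
\end{proof}

\section{Finite obstructions on every proper space}\label{sec:obstructions}

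\subsection{From subvarieties to tests}
Resolution of singularities turns the classes of
Section~\ref{sec:extremal} into those of Section~\ref{sec:chambers}.

\begin{lemma}\label{lem:lift}
Let $g:Y\to X$ be a morphism from a projective scheme to a proper
space. Let $\beta$ be a limit intersection on a subvariety $Z'\subset Y$
that is generically finite over $g(Z')$. Then $g_*\beta=f_*\alpha$ for
some test $f:Z\to X$ and some nonzero $\alpha\in P(Z)$.
\end{lemma}
\begin{proof}
Let $\mu:Z\to Z'\subset Y$ be a projective resolution and put
$f=g\circ\mu$. Write $\beta=\lim t_\nu A_\nu^{d-1}\cdot Z'$. The
classes $\mu^*A_\nu$ are nef, so $\alpha_\nu=t_\nu(\mu^*A_\nu)^{d-1}$
belongs to $P(Z)$. By the projection formula,
$\mu_*\alpha_\nu\to\beta$. If $H$ is ample on $Y$, then $\mu^*H$ is nef
and big, hence strictly positive on $P(Z)\setminus\{0\}$ by
Proposition~\ref{prop:positive}. The cone $P(Z)$ is closed and the
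numbers $\mu^*H\cdot\alpha_\nu$ are bounded, so the sequence
$(\alpha_\nu)$ is bounded. Any limit point $\alpha$ satisfies
$\mu_*\alpha=\beta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Part (1) is Proposition~\ref{prop:extremal}. In (2), the right side is
contained in the left by Proposition~\ref{prop:positive}. The opposite
inclusion follows from Proposition~\ref{prop:extremal} and
Lemma~\ref{lem:lift}, with $g$ the identity. Each finite sum of cones
$f_*P(Z)$ is semialgebraic over $\QQ$ by Lemma~\ref{lem:semialgebraic},
and there are only countably many such subsets of $N_1(Y)$.

For (3), let $t_0$ be a finite endpoint. The interval is closed, so
$\beta-t_0\gamma$ lies in one of these finite sums, say
$Q\subset\NE(Y)$. The set $\{t:\beta-t\gamma\in Q\}$ is semialgebraic
over $\QQ$ and has $t_0$ as its largest or smallest element. Hence
$t_0$ is algebraic.
\end{proof}

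\subsection{Induction through Chow's lemma}
On a nonprojective space, the cone of curves may contain lines and have
no extremal rays. We therefore apply Proposition~\ref{prop:extremal}
only to a projective blowup and to its center.

We use two standard results on proper algebraic spaces. By Chow's
lemma, such a space has a nowhere dense closed subspace whose blowup is
projective \citep[Tag~088U]{Stacks}. By the Nakai--Moishezon criterion,
a line bundle $L$ is ample if $L^{\dim W}\cdot W>0$ for every
subvariety $W$ of positive dimension \citep[Theorem~3.11]{Kollar1990}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Assume (b), and choose any ample classes $h_i$. Suppose that $M$
satisfied the conditions in (c). By \eqref{eq:closure}, $f_i^*M$ would
lie in $\overline{\Lambda(Z_i)}$. Proposition~\ref{prop:positive} would
give $M\cdot f_{i*}\alpha_i>0$ for every $i$, contrary to the relation
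in (b). Thus (b) implies (c). The pullback of an ample line bundle by a
test is nef and big, so it satisfies the conditions in (c). Thus (c)
implies (a).

It remains to show that (a) implies (b). For $\gamma\in N_1(X)$, put
$\deg\gamma=(L_1\cdot\gamma,\ldots,L_m\cdot\gamma)\in\RR^m$. Let
\[
 \cS=\{\deg f_*\alpha: f:Z\to X\text{ a test},\ 0\ne\alpha\in P(Z)\},
 \qquad \cC=\conv\cS.
\]
The set $\cS$ is stable under positive scaling. So $\cC$ consists of the
nonempty finite sums of elements of $\cS$, and it is stable under
addition. If $0\in\cC$, Carath\'eodory's theorem gives (b) with
$s\le m+1$. We therefore assume that $0\notin\cC$ and construct an ample
combination.

The assumption passes to closed subspaces, and ampleness can be checked
on the reduction. By Noetherian induction, we may suppose that $X$ is
reduced, of positive dimension, and that each closed subspace other
than $X$ carries an ample combination of the $L_j$. Choose a nowhere
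dense closed subspace $B\subset X$ such that $\pi:Y=\Bl_BX\to X$ has
projective source. Let $E=\pi^{-1}(B)$. This is an effective Cartier
divisor, and $-E$ is $\pi$-ample. Let $L_B$ be a combination that is
ample on $B$. In particular $B$ is a projective scheme, so
Proposition~\ref{prop:extremal} and Lemma~\ref{lem:lift} give
\begin{equation}\label{eq:on-B}
 \deg\gamma\in\cC\qquad\text{for every nonzero }\gamma\in\NE(B).
\end{equation}
Here $\deg\gamma$ denotes the degree vector of the image in $N_1(X)$.

Fix an ample line bundle $H$ on $Y$. Let $\Sigma^\circ\subset N_1(Y)$ be
the closed convex hull of the classes $[C]/(H\cdot C)$ of curves
$C\not\subset E$. It is compact, and $E$ is nonnegative on it. We claim
that
\begin{equation}\label{eq:off-B}
 \deg\pi_*\beta\in\cC\qquad\text{for every }\beta\in\Sigma^\circ.
\end{equation}
By Proposition~\ref{prop:extremal}, $\beta$ is a sum of limit
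intersections. One that lies on a subvariety of $E$ is the image of a
class in $\NE(E)$. Indeed, its approximating classes come from $\NE(E)$
and have bounded $H$-degree, so a subsequence converges there. Writing
$\iota:E\to Y$ for the inclusion, we thus have
\[
 \beta=\beta_1+\cdots+\beta_r+\iota_*\beta',\qquad
 r\ge0,\quad \beta'\in\NE(E),
\]
where each $\beta_i$ is a limit intersection on a subvariety not
contained in $E$. Such a subvariety maps birationally to its image in
$X$. Lemma~\ref{lem:lift} gives $\deg\pi_*\beta_i\in\cS$.

Let $\gamma\in\NE(B)$ be the pushforward of $\beta'$. In view of
\eqref{eq:on-B}, the claim holds unless $r=0$ and $\gamma=0$. In that
case $\beta=\iota_*\beta'$, and $\beta'\ne0$ because $H\cdot\beta=1$.
For large $t$, the bundle $t\pi^*L_B-E$ is ample on $E$. Hence
\[
 0<(t\pi^*L_B-E)\cdot\beta=t\,L_B\cdot\gamma-E\cdot\beta=-E\cdot\beta.
\]
This contradicts $E\cdot\beta\ge0$ and proves \eqref{eq:off-B}.

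Put $\Sigma_B=\{\gamma\in\NE(B):L_B\cdot\gamma=1\}$. By \eqref{eq:on-B}
and \eqref{eq:off-B}, the compact convex set
\[
 K=\conv\bigl(\deg\pi_*\Sigma^\circ\cup\deg\Sigma_B\bigr)
\]
is contained in $\cC$, so it does not contain $0$. Choose
$a\in\ZZ^m$ having positive scalar product with every point of $K$, and
set $L=\sum a_jL_j$. By Kleiman's criterion on the projective scheme
$B$, the restriction $L|_B$ is ample. By compactness of $\Sigma^\circ$,
there is $\varepsilon>0$ with
\begin{equation}\label{eq:margin}
 (\pi^*L-\varepsilon H)\cdot C\ge0
 \qquad\text{for every curve }C\not\subset E.
\end{equation}
A curve in $E$ maps into $B$, so $\pi^*L$ is nef on $Y$.

Let $W\subset X$ be a subvariety of dimension $d\ge1$. If $W\subset B$,
then $L^d\cdot W>0$. Otherwise let $W'\subset Y$ be its strict
transform, so that $\dim(W'\cap E)\le d-1$. The intersection of $W'$
with $d-1$ general members of very ample systems is then an effective
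one-cycle with no component in $E$. By \eqref{eq:margin} and
continuity,
\[
 (\pi^*L-\varepsilon H)\cdot A_1\cdots A_{d-1}\cdot W'\ge0
\]
for all nef classes $A_1,\ldots,A_{d-1}$ on $Y$. Taking each $A_i$ to be
$\pi^*L$ or $H$, we find
\[
 L^d\cdot W=(\pi^*L)^d\cdot W'
 \ge\varepsilon\,(\pi^*L)^{d-1}H\cdot W'\ge\cdots
 \ge\varepsilon^dH^d\cdot W'>0.
\]
So $L$ is ample by the Nakai--Moishezon criterion.

For the final assertion, take $L_1,\ldots,L_m$ to be a basis of
$N^1(X)$. If $X$ is projective, ampleness is a numerical condition, so
some integer combination of this basis is ample. Thus (a) says exactly
that $X$ is not projective.
\end{proof}

\begin{remark}
Tests by curves alone would not suffice. Mumford's ruled surface
carries a line bundle $L$ with $L^2=0$ and $L\cdot C>0$ for every curve
$C$ \citep[Example~1.5.2]{Lazarsfeld}. No multiple of $L$ is ample, and
no nonzero effective one-cycle has $L$-degree zero. Here the witness in
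(b) is the identity test, with $\alpha=L$.
\end{remark}

\subsection{A relation in homology}
Numerical equivalence on $X$ refers to all of its line bundles, and we
cannot assume that these are known. For $1$-rational singularities,
homology can be used instead. If $X$ is a complex proper space with
such singularities, then every numerically trivial one-cycle is zero in
$H_2(X(\CC),\QQ)$ \citep[Proposition~14]{Kollar2021}; see also
\citet[12.1.5]{KollarMori}. The same holds over $k$. Indeed, a line
bundle on $X_\CC$ spreads out over a connected $k$-variety, and a
specialization to a $k$-point has the same degrees on curves defined
over $k$. Hence $N_1(X)$ is a subspace of $H_2(X(\CC),\RR)$, compatibly
with pushforward from tests. Theorem~\ref{thm:obstruction} now gives the
following.

\begin{corollary}\label{cor:homology}
A proper space $X$ with $1$-rational singularities is nonprojective if
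and only if there are tests $f_i:Z_i\to X$ and nonzero
$\alpha_i\in P(Z_i)$, with $1\le i\le s$ and $s\ge1$, such that
\[
 f_{1*}\alpha_1+\cdots+f_{s*}\alpha_s=0
 \quad\text{in }H_2(X(\CC),\RR).
\]
\end{corollary}

\section{Semialgebraic witnesses and termination}\label{sec:algorithm}

Now let $k=\Qbar$. A proper space $X$ is given by an \'etale
presentation $R\rightrightarrows U$, with $U$ affine and $R$ a closed
subscheme of $U\times U$. For a scheme, one can take $U$ to be the
disjoint union of finitely many affine charts and $R$ the disjoint
union of their overlaps. Morphisms, line bundles and isomorphisms of
line bundles are given by the usual descent data on affine \'etale
covers. All of these are finite lists of polynomials over $\Qbar$, so
they can be enumerated. Standard Gr\"obner basis computations check
whether a list defines an object of the stated kind. They also check
smoothness, irreducibility, and whether a morphism is quasi-finite or
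generically finite onto its image. The hypotheses on $X$ in
Theorem~\ref{thm:main} are assumed of the input.

\subsection{The topological data}
We use two algorithms from real algebraic geometry: deciding
first-order sentences over $\RR$ with real algebraic coefficients, and
triangulating a compact semialgebraic set \citep[Chapters~5 and~11]{BPR}.

\begin{lemma}\label{lem:topology}
Given a proper space $X$, one can compute $H_2(X(\CC),\QQ)$. Given a
test $f:Z\to X$, one can compute the ring $H^*(Z,\QQ)$, the fundamental
class of $Z$, the first Chern class of any given line bundle on $Z$,
and the map $f_*:H_2(Z,\QQ)\to H_2(X(\CC),\QQ)$.
\end{lemma}
\begin{proof}
Sending a line to its orthogonal projector identifies $\PP^n(\CC)$ with
a compact semialgebraic set of Hermitian matrices. This makes $Z(\CC)$
a compact semialgebraic set.

For $X$, let $K$ be the intersection of $U(\CC)$ with a closed ball of
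integer radius. The map $U(\CC)\to X(\CC)$ is open and its target is
compact, so $K$ surjects onto $X(\CC)$ for a large radius. Surjectivity
is a first-order condition, and we can find such a radius by search.
The Hausdorff space $X(\CC)$ is then the quotient of $K$ by the closed
semialgebraic equivalence relation induced by $R$. By the theorem of
\citet{Brumfiel}, such a relation on a compact semialgebraic set is
given by the fibers of a continuous semialgebraic map $q:K\to\RR^n$. By
the transfer principle, $q$ can be defined over the real algebraic
numbers. Its required properties are first-order, so we find it by
enumeration. This identifies $X(\CC)$ with $q(K)$, and makes $f$ an
explicit continuous semialgebraic map.

Triangulate these sets. Simplicial cochains give the homology groups
and cup products. To compute the effect of a continuous semialgebraic
map, subdivide its source barycentrically until the star condition for
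a simplicial approximation holds. This condition is first-order, and it
holds after finitely many subdivisions.

We can now pull back the hyperplane class along any given morphism
$Z\to\PP^n$. Every line bundle on $Z$ is a difference of two pullbacks
of $\cO(1)$, and such an expression is found by search. This gives its
Chern class. The fundamental class is normalized by requiring that the
top power of the hyperplane class evaluate to $\deg Z$.
\end{proof}

\subsection{The two searches}
A \emph{marked test} is a test $f:Z\to X$, together with a projective
embedding of $Z$ and a finite list of line bundles on $Z$ that begins
with $\cO_Z(1)$. Let $W\subset N^1(Z)$ be the span of the list. By
Lemmas~\ref{lem:semialgebraic} and~\ref{lem:topology}, we can compute a
formula for $P(Z,W)$ and a matrix for $f_*$.

Finite lists of marked tests can be enumerated. Every test occurs with
a marking for which $W=N^1(Z)$. We never need to recognize such a
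marking, because the inclusion $P(Z,W)\subset P(Z)$ makes a witness
found with any other marking valid as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each problem we run two searches in parallel, and show that exactly
one of them halts.

(1) The first search enumerates morphisms $X\to\PP^n$ and halts when
one is quasi-finite. Since $X$ is proper, such a morphism is finite.
This search therefore halts if and only if $X$ is projective. The
second search enumerates nonempty lists $(f_i:Z_i\to X,\,W_i)_{i=1}^s$
of marked tests. For each list it decides the first-order sentence
\begin{equation}\label{eq:sentence}
 \exists\,\alpha_1,\ldots,\alpha_s:\qquad
 \alpha_i\in P(Z_i,W_i)\setminus\{0\}\ \text{ for all }i,\qquad
 \sum_{i=1}^s f_{i*}\alpha_i=0\ \text{ in }H_2(X(\CC),\RR),
\end{equation}
and it halts if the sentence is true. By Corollary~\ref{cor:homology},
this happens if and only if $X$ is not projective.

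(2) The first search looks for $a\in\ZZ^m$, a quasi-finite morphism
$\varphi:X\to\PP^n$, and an isomorphism
$\varphi^*\cO(1)\simeq\sum a_jL_j$. It halts if and only if some
combination is ample. The second search is as in (1), with the relation
in \eqref{eq:sentence} replaced by the $m$ equations
$\sum_if_i^*L_j\cdot\alpha_i=0$. Their coefficients are computed by
Lemma~\ref{lem:topology}. By Theorem~\ref{thm:obstruction}, it halts if
and only if no combination is ample.

(3) Compute the homology class of $\gamma$ by applying
Lemma~\ref{lem:topology} to the normalizations of its components. The
first search enumerates finite morphisms $\varphi:X\to\PP^n$ and halts
when $\varphi^*\cO(1)\cdot\gamma<0$. The cone $\NE(X)$ is dual to the
nef cone, in which the ample rational classes are dense. So this search
halts if and only if $\gamma$ is not pseudoeffective. The second search
enumerates lists of marked tests and halts when
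$[\gamma]=\sum_if_{i*}\alpha_i$ has a solution in $H_2(X(\CC),\RR)$ with
$\alpha_i\in P(Z_i,W_i)$. By Theorem~\ref{thm:cone}(2) and the
inclusion $N_1(X)\subset H_2(X(\CC),\RR)$, it halts if and only if
$\gamma$ is pseudoeffective.
\end{proof}

\begin{corollary}\label{cor:chow}
There is an algorithm that assigns to each smooth proper variety $X$
over $\Qbar$ a finite sequence of blowups along smooth centers whose
last stage is projective and whose earlier stages are not. In
particular, the sequence is empty exactly when $X$ is projective.
\end{corollary}
\begin{proof}
By Chow's lemma and principalization, some sequence of smooth blowups
has a projective last stage. Enumerate all finite sequences of smooth
blowups, and apply Theorem~\ref{thm:main}(1) to their stages in order.
Stop at the first projective stage encountered.
\end{proof}

\begin{remark}
The sequence in Corollary~\ref{cor:chow} depends on the presentation of
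$X$. We do not know whether a rule can be both computable and natural
under isomorphisms. The searches come with no bound on their running
time, and they do not decide whether a line bundle is nef. For
singularities that are not $1$-rational, Theorem~\ref{thm:main}(2)
decides projectivity only when line bundles spanning $N^1(X)$ are
supplied. In positive characteristic, Theorem~\ref{thm:cone}(1) remains
valid, but the Hodge--Riemann relations used in
Section~\ref{sec:chambers} are not known, and we obtain no algorithm.
\end{remark}

\section*{AI Declaration}
The arguments and the text of this paper were produced by an AI system.
No proof relies on a machine computation.

\end{document}
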